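\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short existence proof for a Cahn--Hilliard system]{A short existence proof \\ for a Cahn--Hilliard cross-diffusion system \\ in lymphangiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given for the theorem of J\"ungel and Li on global weak solutions to a degenerate Cahn--Hilliard cross-diffusion system with logarithmic potential. The three nested approximations of the original proof are replaced by one implicit Euler scheme, whose step size is also the truncation parameter. The simplification rests on two facts: the free energy is convex, and the Boltzmann entropy of the solute controls the concentration gradient in $L^2$. The argument works in any space dimension and for all initial data with finite energy and entropy. Two exponents in the original definition of a weak solution are corrected.
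\end{abstract}

\maketitle


\section{Introduction}

New lymphatic vessels in a collagen gel grow along a pattern that arises from the interplay of the collagen fibers with a solute. Roose and Fowler \cite{RoFo08} proposed a two-phase model for this process, and J\"ungel and Wang \cite{JuWa24} modified it to obtain a gradient flow. In their version, the fiber volume fraction $\phi$ and the solute concentration $c$ solve
\begin{align}
  \pa_t\phi &= \diver\big(M(\phi)(\na\mu - c\na\pa_cf(\phi,c))\big), \label{m1} \\
  \pa_tc &= -\diver\big(cM(\phi)(\na\mu - c\na\pa_c f(\phi,c))\big)
  + \diver\big(ce^{-\phi}\na\pa_c f(\phi,c)\big), \label{m2} \\
  \mu &= -\Delta\phi+\pa_\phi f(\phi,c) \label{m3}
\end{align}
in $\Omega_T=(0,T)\times\Omega$, where $\Omega\subset\R^d$ is a bounded domain and
$$
  M(\phi)=\phi^2(1-\phi)^2, \quad
  f(\phi,c) = \phi\log\phi + (1-\phi)\log(1-\phi) + \phi(1-\phi)
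  + \frac{c^2}{2} + c(1-\phi).
$$
The initial and boundary conditions are
\begin{equation}\label{bc}
\begin{aligned}
  \phi(0)=\phi_0,\quad c(0)=c_0 &\quad\mbox{in }\Omega, \\
  \na\phi\cdot\nu = c\na c\cdot\nu = cM(\phi)\na\mu\cdot\nu = 0
  &\quad\mbox{on }(0,T)\times\pa\Omega.
\end{aligned}
\end{equation}
J\"ungel and Li \cite{JuLi25} proved that this problem has a global weak solution if $d\le4$. The purpose of this note is to give a simpler proof.

\subsection{State of the art}

The existence theory for the degenerate Cahn--Hilliard equation in several dimensions goes back to Elliott and Garcke \cite{ElGa96}. They truncate the mobility and combine the energy with an entropy of the type used by Bernis and Friedman \cite{BeFr90} for thin films. Cahn--Hilliard systems with cross diffusion were analyzed in \cite{EMP21,HJT24}, and a recent result on the coupling with chemotaxis can be found in \cite{LRS26}.

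For system \eqref{m1}--\eqref{m3}, the only existence proof that we know is the one in \cite{JuLi25}. It uses a Faedo--Galerkin approximation, a truncation of $c$, and a truncation in $\phi$ together with an artificial diffusion of the solute. These are removed in three successive limits, and the energy inequality has to be carried from each level to the next. The last limit relies on a gradient bound for $c^{3/2}$ and on the nonlinear Aubin--Lions lemma of \cite{CJL14}. A fractional variant with nondegenerate mobility is treated in \cite{JuLi24}, again with three levels. The finite-element scheme of \cite{JuWa24} is energy stable up to a stabilization term, but its convergence is left open there.

\subsection{Key ideas}

We use the abbreviations
$$
  m(\phi)=\phi(1-\phi)=\sqrt{M(\phi)}, \quad w=\pa_cf(\phi,c)=c+1-\phi, \quad
  I=m(\phi)(\na\mu-c\na w).
$$
The computations in this subsection are formal and serve only as a guide.

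The first observation is that the free energy is convex, although it is treated as nonconvex in \cite{JuLi25}. Completing the square and using $m\le1/4$, we find that
$$
  f(\phi,c)=F(\phi)+\frac{w^2}{2}, \quad F''=\frac1m-3\ge1, \quad
  \mu=-\Delta\phi+F'(\phi)-w.
$$
(This depends on the values of the coefficients in $f$.) Hence, the fully implicit Euler scheme inherits, as an inequality, the energy identity
\begin{equation}\label{1.E}
  \frac{d}{dt}\int_\Omega\Big(\frac12|\na\phi|^2+F(\phi)+\frac{w^2}{2}\Big)dx
  + \int_\Omega\big(|I|^2+ce^{-\phi}|\na w|^2\big)dx=0.
\end{equation}

The second and main observation is that $\na c$ is bounded in $L^2(\Omega_T)$, in spite of the degeneracy at $c=0$. The whole flux in \eqref{m2} carries the factor $c$, and the test function $\log c$ cancels it:
\begin{equation}\label{1.H}
  \frac{d}{dt}\int_\Omega c(\log c-1)dx + \int_\Omega e^{-\phi}|\na c|^2dx
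  = \int_\Omega\big(m(\phi)I+e^{-\phi}\na\phi\big)\cdot\na c\,dx.
\end{equation}
The bracket on the right-hand side is bounded in $L^2(\Omega_T)$ by \eqref{1.E}. This estimate does not appear in \cite{JuLi25}. It makes the artificial diffusion and the nonlinear compactness lemma unnecessary, and it also yields $c\ge0$.

Finally, as in \cite{ElGa96,JuLi25}, we use the entropy density
$$
  \Phi(s)=(2s-1)\log\frac{s}{1-s}, \quad\mbox{which satisfies }
  \Phi''=\frac1M,\ \Phi\Big(\frac12\Big)=\Phi'\Big(\frac12\Big)=0.
$$
It leads to the identity
\begin{equation}\label{1.Phi}
  \frac{d}{dt}\int_\Omega\Phi(\phi)dx
  + \int_\Omega\big((\Delta\phi)^2+F''(\phi)|\na\phi|^2\big)dx
  = \int_\Omega(1+c)\na w\cdot\na\phi\,dx.
\end{equation}
Since $\na c$ is now under control, the critical term
$\int_\Omega c|\na\phi|^2dx=-\int_\Omega\phi(\na c\cdot\na\phi+c\Delta\phi)dx$
can be estimated without a Sobolev embedding, and hence in any dimension.

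We truncate the coefficients in such a way that all three estimates survive. Only one limit is then needed, and each nonlinear term in it is the product of a strongly and a weakly convergent sequence in $L^2(\Omega_T)$.

Several ingredients are borrowed. The identities \eqref{1.E} and \eqref{1.Phi}, the notion of solution, and the way of identifying $I$ come from \cite{JuLi25}, which builds on \cite{ElGa96}. The bound $1/m\ge4$ is used in \cite{JuWa24} to show that discrete solutions are unique. Gradient bounds from the Boltzmann entropy and implicit Euler steps in the entropy variables are standard for second-order cross-diffusion systems \cite{Jue15,LaMa22}. The two-sided truncation of $c$ with a matching entropy is that of Barrett and Blowey \cite{BaBl04}.

\subsection{Main result}

We set $q=8d/(d+4)$ if $d\ge2$ and $q=2$ if $d=1$.

\begin{definition}[Weak solution]\label{def}
A pair $(\phi,c)$ is a {\em weak solution} to \eqref{m1}--\eqref{bc} on $[0,T]$ if the following conditions hold.

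{\rm (i)} We have $0<\phi<1$ and $c\ge0$ a.e.\ in $\Omega_T$, and
\begin{align*}
  & \phi\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2(\Omega)), \quad
  \pa_t\phi\in L^2(0,T;H^1(\Omega)'), \\
  & c\in L^\infty(0,T;L^2(\Omega)), \quad c^{3/2}\in L^2(0,T;H^1(\Omega)), \quad
  \pa_tc\in L^{4/3}(0,T;W^{1,q}(\Omega)').
\end{align*}

{\rm (ii)} We have $\phi(0)=\phi_0$ in $L^2(\Omega)$ and $c(0)=c_0$ in $H^1(\Omega)'$, and $\mu$ is given by \eqref{m3} a.e.\ in $\Omega_T$.

{\rm (iii)} There exists $I\in L^2(\Omega_T;\R^d)$ such that
\begin{align}
  \int_0^T\langle\pa_t\phi,\psi_1\rangle dt
  &= -\int_{\Omega_T}m(\phi)I\cdot\na\psi_1\,dxdt, \label{w1} \\
  \int_0^T\langle\pa_tc,\psi_2\rangle dt
  &= \int_{\Omega_T}\big(c\,m(\phi)I-ce^{-\phi}\na w\big)\cdot\na\psi_2\,dxdt \label{w2}
\end{align}
for all $\psi_1\in L^2(0,T;H^1(\Omega))$ and $\psi_2\in L^4(0,T;W^{1,q}(\Omega))$.

{\rm (iv)} The identity $I=m(\phi)(\na\mu-c\na w)$ holds in the sense that
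\begin{align}\label{w3}
  \int_{\Omega_T}I\cdot\Psi\,dxdt
  &= \int_{\Omega_T}(\Delta\phi+c)\diver(m(\phi)\Psi)dxdt \\
  &\phantom{xx}+ \int_{\Omega_T}\big((1-2m(\phi))\na\phi-m(\phi)c\na w\big)\cdot\Psi\,dxdt
  \nonumber
\end{align}
for all $\Psi\in L^2(0,T;H^1(\Omega;\R^d))\cap L^\infty(\Omega_T;\R^d)$ with $\Psi\cdot\nu=0$ on $(0,T)\times\pa\Omega$.
\end{definition}

This is \cite[Definition 1.1]{JuLi25} with two corrected exponents. (We quote the arXiv version.) First, the time exponent of $\pa_tc$ is printed there as $4$. This is a misprint for $4/3$, which is the value obtained in \cite[Lemma 5.2]{JuLi25}. With the value $4$, the theorem would be false; see Appendix \ref{app}. Second, $q=8d/(d+4)$ is written there for every $d$. The proof in \cite{JuLi25} derives this exponent from a bound in $L^{8d/(3d-4)}(\Omega)$, which has no meaning for $d=1$. In that case, H\"older's inequality with $I\in L^2(\Omega_T)$ leads to $q=2$. The value $q=8/5$ for $d=1$ is established neither there nor here.

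\begin{theorem}\label{main}
Let $d\ge1$ and $T>0$, and let $\Omega\subset\R^d$ be a bounded domain with $C^2$ boundary. Assume that $\phi_0\in H^1(\Omega)$ and $c_0\in L^2(\Omega)$ satisfy $0<\phi_0<1$ and $c_0\ge0$ a.e., and that $\Phi(\phi_0)\in L^1(\Omega)$. Then \eqref{m1}--\eqref{bc} has a weak solution on $[0,T]$. This solution also satisfies $c\in L^2(0,T;H^1(\Omega))$.
\end{theorem}

The existence theorem \cite[Theorem 1.2]{JuLi25} is the special case in which $d\le4$ and $\phi_*\le\phi_0\le1-\phi_*$ for some $\phi_*>0$. No result of \cite{JuLi25} is used in our proof.

In Section \ref{sec.approx}, we solve the time-discrete problem and prove the discrete versions of \eqref{1.E}--\eqref{1.Phi}. Section \ref{sec.limit} contains the passage to the limit. Throughout, $\|\cdot\|$ is the norm of $L^2(\Omega)$, and $C$ denotes constants that depend only on $\Omega$, $T$, and the initial data.


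\section{Approximate solutions}\label{sec.approx}

Let $\tau=T/N\le1/4$ with $N\in\N$. For $s\in\R$, we set $[s]=\min\{1,\max\{0,s\}\}$ and
$$
  m_\tau(s)=\max\{\tau,s(1-s)\}, \quad
  a_\tau(s)=\min\{1/\tau,\max\{\tau,s\}\}, \quad b(s)=e^{-[s]}.
$$
These functions are $1$-Lipschitz, and
$$
  \tau\le m_\tau\le\frac14, \quad \tau\le a_\tau\le\frac1\tau, \quad
  a_\tau(s)\le1+|s|, \quad \frac13\le b\le1.
$$
We define $F_\tau,h_\tau,\Phi_\tau\in C^2(\R)$ by requiring that they vanish at $s=1/2$ together with their first derivatives and that
\begin{equation}\label{2.def}
  F_\tau''=\frac{1}{m_\tau}-3\ge\frac{1}{4m_\tau}\ge1, \quad
  h_\tau''=\frac{1}{a_\tau}, \quad \Phi_\tau''=\frac{1}{m_\tau^2}.
\end{equation}
All three are convex and nonnegative, and their first derivatives map $H^1(\Omega)$ into itself. Comparing second derivatives, and using $1/a_\tau(s)\le1+1/s$ for $s>0$, we see that
\begin{equation}\label{2.init}
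  F_\tau\le\Phi_\tau\le\Phi\quad\mbox{in }(0,1), \qquad
  h_\tau(s)\le C(1+s^2)\quad\mbox{for }s\ge0.
\end{equation}

\subsection{Implicit Euler approximation}

Given the state $(\bar\phi,\bar c)\in H^1(\Omega)\times L^2(\Omega)$ at the previous time step, we look for $(\phi,c,\mu)\in H^1(\Omega)^3$ such that, for all $\psi\in H^1(\Omega)$,
\begin{align}
  \int_\Omega(\phi-\bar\phi)\psi\,dx + \tau\int_\Omega J\cdot\na\psi\,dx &= 0, \label{s1} \\
  \int_\Omega(c-\bar c)\psi\,dx - \tau\int_\Omega K\cdot\na\psi\,dx &= 0, \label{s2} \\
  \int_\Omega\big(\na\phi\cdot\na\psi+F_\tau'(\phi)\psi\big)dx
  &= \int_\Omega(\mu+w)\psi\,dx. \label{s3}
\end{align}
Here, $w=c+1-\phi$ and
$$
  I=m_\tau(\na\mu-a_\tau\na w), \quad J=m_\tau I, \quad K=a_\tau(J-b\na w),
$$
where $m_\tau$ and $b$ are evaluated at $\phi$, and $a_\tau$ is evaluated at $c$. The discrete energy and its dissipation are
$$
  E_\tau(\phi,c)=\int_\Omega\Big(\frac12|\na\phi|^2+F_\tau(\phi)+\frac{w^2}{2}\Big)dx, \quad
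  D=\int_\Omega\big(|I|^2+a_\tau b|\na w|^2\big)dx.
$$
Since $F_\tau(s)\ge\frac12(s-\frac12)^2$, we have
\begin{equation}\label{2.coer}
  \|\phi\|_{H^1(\Omega)}^2+\|c\|^2\le C\big(1+E_\tau(\phi,c)\big).
\end{equation}

\begin{lemma}[Existence and energy inequality]\label{lem.ex}
Problem \eqref{s1}--\eqref{s3} has a solution, and it satisfies
\begin{equation}\label{2.E}
  E_\tau(\phi,c)+\tau D\le E_\tau(\bar\phi,\bar c).
\end{equation}
\end{lemma}

\begin{proof}
For $g\in L^2(\Omega)$, the functional $\int_\Omega(\frac12|\na\phi|^2+F_\tau(\phi)-g\phi)dx$ is strictly convex, continuous, and coercive on $H^1(\Omega)$. Its minimizer $S(g)$ solves \eqref{s3} with $g$ in place of $\mu+w$. Testing the difference of two such equations with the difference of their solutions and using $F_\tau''\ge1$ gives $\|S(g)-S(\tilde g)\|_{H^1(\Omega)}\le\|g-\tilde g\|$.

We take $z=(\mu,w)\in V:=H^1(\Omega)^2$ as the unknown and put $\phi=S(\mu+w)$ and $c=w-1+\phi$. Define $A(z)\in V'$ by letting $\langle A(z),(\psi_1,\psi_2)\rangle$ be the sum of the left-hand sides of \eqref{s1} with $\psi=\psi_1$ and \eqref{s2} with $\psi=\psi_2$. We have to solve $A(z)=0$.

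The map $A$ is weakly sequentially continuous. Indeed, if $z_n\rightharpoonup z$ in $V$, then $z_n$, and hence $(\phi_n,c_n)$, converges strongly in $L^2(\Omega)^2$. The coefficients are bounded continuous functions of $(\phi_n,c_n)$, so their products with $\na\psi_i$ converge strongly in $L^2(\Omega)$, while $\na z_n$ converges weakly.

Next, let $\bar w=\bar c+1-\bar\phi$. We have $c-\bar c=(\phi-\bar\phi)+(w-\bar w)$ and $J\cdot\na\mu-K\cdot\na w=|I|^2+a_\tau b|\na w|^2$. Thus, by \eqref{s3} with $\psi=\phi-\bar\phi$ and by convexity,
\begin{align}\label{2.A}
  \langle A(z),z\rangle
  &= \int_\Omega\big((\mu+w)(\phi-\bar\phi)+w(w-\bar w)\big)dx+\tau D \\
  &\ge E_\tau(\phi,c)-E_\tau(\bar\phi,\bar c)+\tau D. \nonumber
\end{align}
Consider those $z$ for which $\langle A(z),z\rangle\le0$. For fixed $\tau$, inequalities \eqref{2.A} and \eqref{2.coer} bound $\phi$, $w$, $\na w$, and $\na\mu$ in $L^2(\Omega)$, and \eqref{s3} with $\psi=1$ bounds the mean of $\mu$. So these $z$ form a bounded subset of $V$, and $\langle A(z),z\rangle>0$ on some sphere $\|z\|_V=R$.

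We conclude by the usual argument for weakly continuous operators \cite{Fra94}. Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces whose union is dense in $V$. By Brouwer's theorem, a continuous vector field on a finite-dimensional ball that points outward on the boundary has a zero. Hence, there exists $z_n\in V_n$ with $\|z_n\|_V\le R$ such that $A(z_n)$ vanishes on $V_n$. The weak limit $z$ of a subsequence solves $A(z)=0$, and \eqref{2.A} turns into \eqref{2.E}.
\end{proof}

We recall the regularity theorem for the Neumann problem on $C^2$ domains \cite[Chapter 2]{Gri85}: If $u\in H^1(\Omega)$ is a weak solution to $-\Delta u=g\in L^2(\Omega)$, $\na u\cdot\nu=0$, then $\|u\|_{H^2(\Omega)}\le C(\|g\|+\|u\|)$. Applied to \eqref{s3}, it shows that
\begin{equation}\label{2.reg}
  \|\phi\|_{H^2(\Omega)}\le C(\|\Delta\phi\|+\|\phi\|), \quad
  \Delta\phi=F_\tau'(\phi)-\mu-w\in H^1(\Omega),
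\end{equation}
and $\na\phi\cdot\nu=0$ on $\pa\Omega$.

\subsection{Entropy inequalities}

The functions in \eqref{2.def} are chosen such that the cancellations behind \eqref{1.H} and \eqref{1.Phi} remain exact.

\begin{lemma}[Entropy inequality for $c$]\label{lem.h}
The solution from Lemma \ref{lem.ex} satisfies
\begin{equation}\label{2.H}
  \int_\Omega\big(h_\tau(c)-h_\tau(\bar c)\big)dx+\frac{\tau}{6}\|\na c\|^2
  \le 3\tau\big(D+\|\na\phi\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We take $\psi=h_\tau'(c)$ in \eqref{s2}. Since $h_\tau$ is convex, $\na\psi=\na c/a_\tau$, and $\na w=\na c-\na\phi$,
$$
  \int_\Omega\big(h_\tau(c)-h_\tau(\bar c)\big)dx+\tau\int_\Omega b|\na c|^2dx
  \le\tau\int_\Omega(J+b\na\phi)\cdot\na c\,dx.
$$
It remains to use $b\ge1/3$ and $(J+b\na\phi)\cdot\na c\le\frac16|\na c|^2+3|I|^2+3|\na\phi|^2$.
\end{proof}

\begin{lemma}[Entropy inequality for $\phi$]\label{lem.Phi}
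Let $\Lambda=1+D+\|\na\phi\|^2+\|c\|_{H^1(\Omega)}^2$. The solution from Lemma \ref{lem.ex} satisfies
\begin{equation}\label{2.Phi}
  \int_\Omega\big(\Phi_\tau(\phi)-\Phi_\tau(\bar\phi)\big)dx
  +\frac{\tau}{18}\int_\Omega\big((\Delta\phi)^2+a_\tau|\na c|^2\big)dx\le C\tau\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Set $Q=\int_\Omega((\Delta\phi)^2+F_\tau''(\phi)|\na\phi|^2)dx$. We take $\psi=\Phi_\tau'(\phi)$ in \eqref{s1}, so that $J\cdot\na\psi=(\na\mu-a_\tau\na w)\cdot\na\phi$. By \eqref{2.reg}, $\na\mu=-\na\Delta\phi+F_\tau''(\phi)\na\phi-\na w$. Convexity and an integration by parts then give
\begin{equation}\label{2.aux}
  \int_\Omega\big(\Phi_\tau(\phi)-\Phi_\tau(\bar\phi)\big)dx+\tau Q
  \le\tau\int_\Omega(1+a_\tau)\na w\cdot\na\phi\,dx.
\end{equation}

We estimate $\int_\Omega a_\tau|\na\phi|^2dx$. Where $\phi\notin(0,1)$, we have $a_\tau\le1/\tau=1/m_\tau\le4F_\tau''(\phi)$. On the remaining set, we integrate by parts, noting that $a_\tau[\phi]\in H^1(\Omega)$:
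\begin{align*}
  \int_{\{0<\phi<1\}}a_\tau|\na\phi|^2dx
  &= \int_\Omega a_\tau\na[\phi]\cdot\na\phi\,dx
  = -\int_\Omega[\phi]\big(\na a_\tau\cdot\na\phi+a_\tau\Delta\phi\big)dx \\
  &\le \|\na c\|\|\na\phi\|+\|a_\tau\|^2+\|\Delta\phi\|^2.
\end{align*}
Together, $\int_\Omega a_\tau|\na\phi|^2dx\le4Q+C\Lambda$. Moreover, $\int_\Omega a_\tau|\na w|^2dx\le3D$.

Since $\na w\cdot\na\phi\le2|\na w|^2+\frac18|\na\phi|^2$, the right-hand side of \eqref{2.aux} is at most $\tau Q/2+C\tau\Lambda$. Since $|\na c|^2\le2|\na w|^2+2|\na\phi|^2$, the second integral in \eqref{2.Phi} is at most $9Q+C\Lambda$. This proves \eqref{2.Phi}.
\end{proof}


\section{The limit $\tau\to0$}\label{sec.limit}

Starting from $(\phi_0,c_0)$, we apply Lemma \ref{lem.ex} $N$ times. We write $\phi_\tau$, $c_\tau$, $w_\tau$, $I_\tau$, $J_\tau$, $K_\tau$, and $D_\tau$ for the functions that equal the quantities of the $k$th step for $t\in((k-1)\tau,k\tau]$.

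\subsection{Uniform estimates independent of $\tau$}

\begin{lemma}[Uniform estimates]\label{lem.est}
There exists $C>0$ independent of $\tau$ such that
\begin{align}
  \|\phi_\tau\|_{L^\infty(0,T;H^1(\Omega))}+\|c_\tau\|_{L^\infty(0,T;L^2(\Omega))}
  +\|I_\tau\|_{L^2(\Omega_T)}+\int_0^TD_\tau dt &\le C, \label{3.E} \\
  \sup_{0<t\le T}\int_\Omega h_\tau(c_\tau)dx+\|c_\tau\|_{L^2(0,T;H^1(\Omega))}
  &\le C, \label{3.H} \\
  \sup_{0<t\le T}\int_\Omega\Phi_\tau(\phi_\tau)dx+\|\phi_\tau\|_{L^2(0,T;H^2(\Omega))}
  +\big\|\sqrt{a_\tau(c_\tau)}\na c_\tau\big\|_{L^2(\Omega_T)} &\le C, \label{3.Phi} \\
  \|J_\tau\|_{L^2(\Omega_T)}+\|K_\tau\|_{L^2(0,T;L^1(\Omega))} &\le C. \label{3.flux}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{2.init}, the initial energy and entropies are bounded independently of $\tau$. We sum \eqref{2.E}, \eqref{2.H}, and \eqref{2.Phi} over the time steps, in this order. Each of the last two sums has a right-hand side that is bounded by the preceding estimates. In view of \eqref{2.coer} and \eqref{2.reg}, this gives \eqref{3.E}--\eqref{3.Phi}. Finally, \eqref{3.flux} follows from $|J_\tau|\le|I_\tau|$ and $|K_\tau|\le(1+|c_\tau|)(|I_\tau|+|\na w_\tau|)$.
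\end{proof}

\subsection{Compactness argument}

We use the Aubin--Lions lemma for step functions \cite[Theorem 1]{DrJu12}: Let $X\hookrightarrow B\hookrightarrow Y$ be Banach spaces, the first embedding being compact. If the functions $u_\tau$ are constant on the intervals $((k-1)\tau,k\tau]$ and satisfy
$$
  \|u_\tau\|_{L^2(0,T;X)}+\tau^{-1}\|u_\tau-u_\tau(\cdot-\tau)\|_{L^1(\tau,T;Y)}\le C,
$$
then $(u_\tau)$ is relatively compact in $L^2(0,T;B)$.

\subsubsection*{Step 1: Convergence of $(\phi_\tau,c_\tau)$}
By \eqref{s1}, \eqref{s2}, and \eqref{3.flux}, the difference quotients of $\phi_\tau$ and $c_\tau$ are bounded in $L^2(\tau,T;Y)$ with $Y=C^1(\overline\Omega)'$. Hence, along a subsequence,
\begin{equation}\label{3.conv}
\begin{aligned}
  \phi_\tau\to\phi &\quad\mbox{strongly in }L^2(0,T;H^1(\Omega))
  \mbox{ and weakly in }L^2(0,T;H^2(\Omega)), \\
  c_\tau\to c &\quad\mbox{strongly in }L^2(\Omega_T)
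  \mbox{ and weakly in }L^2(0,T;H^1(\Omega)), \\
  I_\tau\rightharpoonup I &\quad\mbox{weakly in }L^2(\Omega_T).
\end{aligned}
\end{equation}
We may assume that $\phi_\tau$ and $c_\tau$ also converge a.e.\ in $\Omega_T$, and in $L^2(\Omega)$ for a.e.\ $t$. The limits inherit the $L^\infty$ bounds in \eqref{3.E}.

\subsubsection*{Step 2: Bounds for $\phi$ and $c$}
For $s\le0$, we have $h_\tau(s)\ge s^2/(2\tau)$. Thus, \eqref{3.H} gives $\|\min\{0,c_\tau(t)\}\|^2\le C\tau$, and $c\ge0$ follows.

Consider a point at which $\phi_\tau\to\phi\ge1$, and let $1/2<s<1$. For small $\tau$, we have $\Phi_\tau(\phi_\tau)\ge\Phi_\tau(s)=\Phi(s)$ at this point. As $\Phi(s)\to\infty$ for $s\to1$, we infer that $\Phi_\tau(\phi_\tau)\to\infty$. By symmetry, the same holds where $\phi\le0$. Fatou's lemma and \eqref{3.Phi} show that these points form a null set, so $0<\phi<1$ a.e. In particular, \eqref{m3} defines $\mu$ a.e.\ in $\Omega_T$.

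It follows that, at almost every point, the truncations in $m_\tau(\phi_\tau)$ and $b(\phi_\tau)$ are inactive for small $\tau$. Therefore,
\begin{equation}\label{3.coef}
  m_\tau(\phi_\tau)\to m(\phi), \quad m_\tau'(\phi_\tau)\to m'(\phi), \quad
  b(\phi_\tau)\to e^{-\phi} \quad\mbox{a.e.\ in }\Omega_T,
\end{equation}
and all these functions are bounded by one in modulus. Furthermore, the inequality $|a_\tau(c_\tau)-c|\le|c_\tau-c|+|a_\tau(c)-c|$ and dominated convergence yield
\begin{equation}\label{3.a}
  a_\tau(c_\tau)\to c\quad\mbox{strongly in }L^2(\Omega_T).
\end{equation}

\subsubsection*{Step 3: Identification of $I$}
By \eqref{2.reg}, \eqref{2.def}, and $\na w_\tau=\na c_\tau-\na\phi_\tau$,
$$
  I_\tau=-m_\tau(\phi_\tau)\na(\Delta\phi_\tau+c_\tau)
  +(1-2m_\tau(\phi_\tau))\na\phi_\tau-m_\tau(\phi_\tau)a_\tau(c_\tau)\na w_\tau.
$$
We multiply by a field $\Psi$ as in Definition \ref{def} and integrate the first term by parts. This gives \eqref{w3} for the approximate quantities. By \eqref{3.conv}--\eqref{3.a}, the factors
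$$
  \diver(m_\tau(\phi_\tau)\Psi)
  =m_\tau'(\phi_\tau)\na\phi_\tau\cdot\Psi+m_\tau(\phi_\tau)\diver\Psi, \quad
  m_\tau(\phi_\tau)\Psi, \quad m_\tau(\phi_\tau)a_\tau(c_\tau)\Psi
$$
converge strongly in $L^2(\Omega_T)$, while $\Delta\phi_\tau+c_\tau$, $\na\phi_\tau$, and $\na w_\tau$ converge weakly. Hence, \eqref{w3} holds in the limit.

\subsubsection*{Step 4: Limit in the equations}
In the same way, \eqref{3.conv}--\eqref{3.a} imply that
$$
  J_\tau\rightharpoonup J:=m(\phi)I, \quad
  K_\tau\rightharpoonup K:=c\,m(\phi)I-ce^{-\phi}\na w
  \quad\mbox{weakly in }L^1(\Omega_T).
$$
Let $\psi\in C^1(\overline\Omega)$. We sum \eqref{s1} and \eqref{s2} over the first $k=\lceil t/\tau\rceil$ steps. By \eqref{3.flux}, the flux integrals over $(t,k\tau)$ are $O(\sqrt\tau)$. Thus, for a.e.\ $t$ and all such $\psi$,
\begin{equation}\label{3.int}
\begin{aligned}
  \int_\Omega(\phi(t)-\phi_0)\psi\,dx &= -\int_0^t\int_\Omega J\cdot\na\psi\,dxds, \\
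  \int_\Omega(c(t)-c_0)\psi\,dx &= \int_0^t\int_\Omega K\cdot\na\psi\,dxds.
\end{aligned}
\end{equation}

\subsubsection*{Step 5: Regularity and initial conditions}
By \eqref{3.conv} and \eqref{3.a}, $\sqrt{a_\tau(c_\tau)}\na c_\tau$ converges weakly to $\sqrt c\,\na c$ in $L^1(\Omega_T)$, and \eqref{3.Phi} shows that the limit lies in $L^2(\Omega_T)$. So $y=c^{3/2}\in L^\infty(0,T;L^{4/3}(\Omega))$ satisfies $\na y=\frac32\sqrt c\,\na c\in L^2(\Omega_T)$, and Poincar\'e's inequality gives $y\in L^2(0,T;H^1(\Omega))$.

The Gagliardo--Nirenberg inequality \cite{Nir59} states that
$$
  \|y\|_{L^p(\Omega)}\le C\|y\|_{H^1(\Omega)}^{3/4}\|y\|_{L^{4/3}(\Omega)}^{1/4}
  \quad\mbox{if }1\le p\le\infty\mbox{ and }\frac1p\ge\frac{9}{16}-\frac{3}{4d}.
$$
Define $r$ by $1/r=1/2-1/q$. Then $p=2r/3$ is admissible: equality holds for $d\ge2$, and $p=\infty$ for $d=1$. Consequently,
$$
  \int_0^T\|c\|_{L^r(\Omega)}^4dt=\int_0^T\|y\|_{L^p(\Omega)}^{8/3}dt
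  \le C\int_0^T\|y\|_{H^1(\Omega)}^2dt<\infty.
$$
Since $I,\na w\in L^2(\Omega_T)$, H\"older's inequality shows that both terms in $K$ belong to the space $L^{4/3}(0,T;L^{q/(q-1)}(\Omega))$. Moreover, $J\in L^2(\Omega_T)$.

By density, the two identities in \eqref{3.int} extend to $\psi\in H^1(\Omega)$ and $\psi\in W^{1,q}(\Omega)$, respectively. They say that $\phi$ and $c$ are absolutely continuous in time with values in the dual spaces, that they start from $\phi_0$ and $c_0$, and that their derivatives $\pa_t\phi\in L^2(0,T;H^1(\Omega)')$ and $\pa_tc\in L^{4/3}(0,T;W^{1,q}(\Omega)')$ are given by \eqref{w1} and \eqref{w2}. As $\phi$ is bounded in $H^1(\Omega)$ and $c$ is bounded in $L^2(\Omega)$, the compact embeddings $H^1(\Omega)\hookrightarrow L^2(\Omega)\hookrightarrow H^1(\Omega)'$ yield $\phi\in C([0,T];L^2(\Omega))$ and $c\in C([0,T];H^1(\Omega)')$. The initial conditions therefore hold in the required sense, and Theorem \ref{main} is proved. \qed


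\appendix
\section{The time integrability of $\pa_tc$}\label{app}

This appendix is not needed for Theorem \ref{main}. It shows that the exponent $4/3$ in Definition \ref{def} cannot be replaced by $4$.

\begin{proposition}
Let $c_0(x)=2+\sum_{j\ge1}j^{-2}\cos(2^jx_1)$, which is continuous and positive, and let $1<p<\infty$. No function $c\ge0$ with $c(0)=c_0$ satisfies both $c^{3/2}\in L^2(0,T;H^1(\Omega))$ and $\pa_tc\in L^4(0,T;W^{1,p}(\Omega)')$.
\end{proposition}

\begin{proof}
Suppose that such a function exists. Fix $\chi\in C_0^\infty(\Omega)$ with $\int_\Omega\chi\,dx=1$, and set $g(t,\lambda)=\int_\Omega\chi c(t)e^{-i\lambda x_1}dx$ for large $\lambda$. In this proof, $C$ may depend on $c$ and $\chi$. The assumption on $\pa_tc$ gives $|g(t,\lambda)-g(0,\lambda)|\le C\lambda t^{3/4}$.

A shift of $x_1$ by $\pi/\lambda$ changes the sign of the exponential. Hence, $2|g(t,\lambda)|$ is bounded by the $L^1$ distance between $\chi c(t)$ and its shift. Using $|\alpha-\beta|\le|\alpha^{3/2}-\beta^{3/2}|^{2/3}$ for $\alpha,\beta\ge0$, we obtain
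$$
  |g(t,\lambda)|\le C\lambda^{-2/3}\|c(t)^{3/2}\|_{H^1(\Omega)}^{2/3}.
$$
We combine the two bounds and average over $0<t<s:=\lambda^{-3/2}$:
$$
  |g(0,\lambda)|\le C\big(\lambda s^{3/4}+\lambda^{-2/3}s^{-1/3}\big)\le C\lambda^{-1/8}.
$$
However, the decay of the Fourier transform of $\chi$ gives $g(0,2^j)=\frac12j^{-2}+O(2^{-j})$. This is a contradiction for large $j$.
\end{proof}


\end{document}
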